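\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\expec}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\carre}{[0,1]^2}

\title{Sharp growth rates for increasing subsequences\\ of locally uniform random permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the largest increasing subset among $N$ independent points drawn from a singular density on the unit square.
Dubach determined its expected size up to logarithmic factors for three types of divergence, two of which produce every power of $N$ strictly between $\sqrt N$ and $N$.
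We give a short, self-contained proof of these three theorems, which also removes the logarithmic factors.
For the upper bounds we set aside a neighborhood of the singularity, dominate the density elsewhere by a product function, and count increasing subsets.
\end{abstract}

\section{Introduction}

\subsection{Permutations sampled from a density}

Let $\rho$ be a probability density on $\carre$, let $\mu$ be the corresponding measure, and draw independent points $X_1,\dots,X_N$ with law $\mu$.
Almost surely no two of them lie on the same horizontal or vertical line.
Reading their vertical ranks from left to right therefore gives a random permutation of size $N$, called \emph{locally uniform} in \cite{S23}.
We write $L_N$ for the length of its longest increasing subsequence (LIS).

\subsection{Growth of the longest increasing subsequence}

When $\rho$ is constant the permutation is uniform.
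In that case Hammersley \cite{H72} proved that $L_N/\sqrt N$ converges in probability to a constant, which equals $2$ by the work of Logan and Shepp \cite{LS77} and of Vershik and Kerov \cite{VK77}; see the book \cite{R15}.
Deuschel and Zeitouni \cite{DZ95} extended the convergence to smooth densities bounded away from zero, with a limit given by a variational problem.

An unbounded density can create much longer increasing subsequences.
Dubach \cite{D23} studied densities that diverge at a corner or along the diagonal, and found the order of $\expec{L_N}$ up to powers of $\log N$.
He left open whether these powers are needed \cite[Section 2.4]{D23}.
The purpose of this paper is to prove his three theorems by a single elementary argument, which shows that they hold with no logarithmic correction.
\smallskip

In a related direction, Borga and Dubach \cite{BD26} recently found growth rates up to constant factors for Luce permutations and for samples of Luce permutons.
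These rates also include all intermediate powers of $N$, and their derivation rests on a representation of the Luce model by exponential variables.
For a survey of permutations sampled from measures on the square, see \cite{BFW26}.

\section{Results}

\subsection{Notation}

We write $(x,y)\prec(x',y')$ when $x<x'$ and $y<y'$, and call a set \emph{increasing} when it is totally ordered by $\prec$.
Thus $L_N$ is the largest size of an increasing subset of $\{X_1,\dots,X_N\}$.
The diagonal of the square is denoted by $\Delta$, and
\[
    d=d(x,y):=(1-x)+(1-y)
\]
is the $L^1$-distance to the corner $(1,1)$.
The constants implicit in $\cO$, $\Omega$ and $\Theta$ may depend on $\rho$, but never on $N$.

\subsection{Asymptotics of the mean}

The following statements are \cite[Theorems 2.1, 2.2 and 2.3]{D23}, with the same hypotheses and with the logarithmic factors removed from the conclusions.
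In the first one the singularity is radial, and it does not affect the order of growth.

\begin{theorem}\label{th_radial}
Let $\alpha>-2$. If $\rho$ is continuous on $\carre\setminus\{(1,1)\}$ and $\rho(x,y)=\Theta(d^\alpha)$ as $(x,y)\to(1,1)$, then
\[
    \expec{L_N}=\Theta\big(\sqrt N\big).
\]
\end{theorem}

In the second one the mass near the corner is pinched along the diagonal.

\begin{theorem}\label{th_pinched}
Let $1<\beta<2$ and $c>0$. If $\rho$ is continuous on $\carre\setminus\{(1,1)\}$ and
\[
    \rho(x,y)=\Theta\left(d^{\frac{\beta}{1-\beta}}\exp\left(-c|x-y|\,d^{\frac{\beta}{1-\beta}}\right)\right)
    \quad\text{as }(x,y)\to(1,1),
\]
then
\[
    \expec{L_N}=\Theta\big(N^{1/\beta}\big).
\]
\end{theorem}

In the third one the density blows up on the whole diagonal.

\begin{theorem}\label{th_diagonal}
Let $-1<\alpha<0$. If $\rho$ is continuous on $\carre\setminus\Delta$ and $\rho(x,y)=\Theta(|x-y|^\alpha)$ as $|x-y|\to0$, then
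\[
    \expec{L_N}=\Theta\big(N^{1/(\alpha+2)}\big).
\]
\end{theorem}

In each theorem, let $S$ be the singular set (the corner or the diagonal) and let $\varphi$ be the function to which $\rho$ is compared.
We use the hypotheses only in the following form: there are constants $m,M>0$ and $0<\delta<1$ such that, outside $S$,
\begin{equation}\label{hyp}
    \rho\le M\varphi \quad\text{everywhere},
    \qquad\qquad
    \rho\ge m\varphi \quad\text{within $L^1$-distance $\delta$ of $S$}.
\end{equation}
Near $S$ this is the meaning of $\Theta$.
The upper bound extends to the rest of the square because $\rho/\varphi$ is continuous on the compact set of points at distance at least $\delta$ from $S$.

\subsection{Discussion}

\noindent\textit{Comparison with the original proofs.}
In \cite{D23}, the corner singularities are compared, through couplings and coverings by boxes, with a family of reference permutons.
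These are analyzed with the Vershik--Kerov theorem and Bernstein's inequality.
The diagonal singularity is treated separately, by controlling the number of points in every cell of a fine grid at once.
Here all three upper bounds come from one inequality, Lemma~\ref{lem_upper}.
We need no coupling, no concentration inequality and no result on uniform permutations.
\medskip

\noindent\textit{Origin of the ideas.}
Bounding the LIS by the expected number of increasing subsequences is classical \cite{H72}.
The total number of such subsequences in a uniform permutation was studied by Lifschitz and Pittel \cite{LP81}, and its comparison with $2^{L_N}$ is also a known device.
Our lower bounds count occupied diagonal squares, exactly as in \cite[Section 6.1]{D23}, where the lower bound of Theorem~\ref{th_diagonal} is already obtained without logarithms.
Dominating $\rho$ by a simpler density, and bounding the contribution of a region of small mass by its number of points, both appear in \cite[Sections 3 and 4.2]{D23}.
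What we add is the choice of dominating function: a \emph{product} $f(x)f(y)$, which may be unbounded or depend on $N$.
For a product, the expected number of increasing subsets can be bounded as easily as in the uniform case.

\subsection{Method and plan of the paper}

Section~\ref{sec_bounds} contains one upper bound and one lower bound, both valid for every density.
We apply them to the corner singularities in Section~\ref{sec_point} and to the diagonal singularity in Section~\ref{sec_diagonal}, which completes the proofs of the theorems.
For Theorems~\ref{th_pinched} and~\ref{th_diagonal}, a single scale $r=r(N)$ serves for both bounds.
Section~\ref{sec_reference} is a complement on the reference permutons of \cite{D23}, for which logarithms do occur.

\section{Two bounds on LIS for an arbitrary density}\label{sec_bounds}

\begin{lemma}\label{lem_upper}
Let $B\subset\carre$ be a Borel set and let $f\ge0$ be an integrable function on $[0,1]$.
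If $\rho(x,y)\le f(x)f(y)$ for almost every $(x,y)\notin B$, then
\[
    \expec{L_N}\le 3\sqrt N\int_0^1 f+N\mu(B).
\]
\end{lemma}

\begin{proof}
Set $F:=\int_0^1f$.
Among the sampled points lying outside $B$, let $Z_k$ be the number of increasing subsets of size $k$, with $Z_0=1$, and let $L'$ be the largest size of an increasing subset.
A subset counted by $Z_k$ can be written $X_{i_1}\prec\dots\prec X_{i_k}$, and there are at most $N^k$ choices for the distinct indices $i_1,\dots,i_k$. Hence
\[
    \expec{Z_k}
    \le N^k\int_{x_1<\dots<x_k}\int_{y_1<\dots<y_k}\ \prod_{j=1}^k f(x_j)f(y_j)\,\mathrm dy\,\mathrm dx
    =N^k\left(\frac{F^k}{k!}\right)^2 .
\]
Every subset of an increasing set is increasing, so $2^{L'}\le\sum_{k\ge0}Z_k$.
By Jensen's inequality,
\[
    2^{\expec{L'}}
    \le\sum_{k\ge0}\expec{Z_k}
    \le\bigg(\sum_{k\ge0}\frac{(F\sqrt N)^k}{k!}\bigg)^2
    =e^{2F\sqrt N}.
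\]
Since $2/\log2<3$, this gives $\expec{L'}\le3F\sqrt N$.
Finally $L_N-L'$ is at most the number of sampled points in $B$, whose mean is $N\mu(B)$.
\end{proof}

\begin{lemma}\label{lem_lower}
For any family $(I_j)$ of disjoint open intervals in $[0,1]$,
\[
    \expec{L_N}\ge\frac12\sum_j\min\big(1,N\mu(I_j^2)\big).
\]
In particular, if $n$ of the squares $I_j^2$ have mass at least $\varepsilon/N$ for a fixed $\varepsilon>0$, then $\expec{L_N}=\Omega(n)$.
\end{lemma}

\begin{proof}
Choosing one sampled point in each occupied square $I_j^2$ gives an increasing set.
A square of mass $q$ is occupied with probability $1-(1-q)^N\ge1-e^{-Nq}\ge\frac12\min(1,Nq)$.
\end{proof}

\section{Densities diverging at the corner}\label{sec_point}

In the first two subsections $\rho$ is as in Theorem~\ref{th_pinched}. Set
\[
    p:=\frac{\beta}{\beta-1}>2
    \quad\text{and}\quad
    r:=N^{-1/p},
    \qquad\text{so that}\qquad
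    r^{-p}=N
    \quad\text{and}\quad
    Nr=N^{1/\beta}.
\]
Then \eqref{hyp} holds with $\varphi=d^{-p}\exp(-c|x-y|d^{-p})$.

\subsection{Lower bound of Theorem \ref{th_pinched}}

Take $N$ so large that $4r<\delta$, and choose $\lfloor Nr\rfloor$ disjoint open intervals $I_j$ of length $1/N$ in $[1-2r,1-r]$.
On each square $I_j^2$ we have $|x-y|\le1/N$ and $2r\le d\le4r$, hence $4^{-p}N\le d^{-p}\le N$.
It follows that $\rho\ge m4^{-p}e^{-c}N$ on this square, whose mass is therefore at least $m4^{-p}e^{-c}/N$.
Lemma~\ref{lem_lower} gives
\[
    \expec{L_N}=\Omega(Nr)=\Omega\big(N^{1/\beta}\big).
\]

\subsection{Upper bound of Theorem \ref{th_pinched}}

Let $B:=\{d<r\}$.
In the coordinates $t=d(x,y)$ and $w=x-y$ the area element is $\frac12\,\mathrm dt\,\mathrm dw$, so
\[
    \mu(B)\le\frac M2\int_0^r\int_\bR t^{-p}e^{-c|w|t^{-p}}\,\mathrm dw\,\mathrm dt=\frac{Mr}{c}.
\]
Outside $B$ we have $2d\ge1-x+r$ and $2d\ge1-y+r$. There,
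\[
    \rho(x,y)\le Md^{-p}\le f(x)f(y)
    \quad\text{with}\quad
    f(x):=\sqrt{2^pM}\,(1-x+r)^{-p/2}.
\]
Since $p>2$, we have $\int_0^1f=\cO(r^{1-p/2})=\cO(r\sqrt N)$.
Lemma~\ref{lem_upper} gives
\[
    \expec{L_N}=\cO(Nr)=\cO\big(N^{1/\beta}\big).
\]

\subsection{Proof of Theorem \ref{th_radial}}

Now $\varphi=d^\alpha$.
For the upper bound we apply Lemma~\ref{lem_upper} with $B=\emptyset$.
If $\alpha\ge0$, then $\rho$ is bounded and we take $f$ constant.
If $\alpha<0$, then $d\ge\sqrt{(1-x)(1-y)}$ shows that we may take $f(x):=\sqrt M(1-x)^{\alpha/2}$, which is integrable because $\alpha>-2$.
In both cases $\expec{L_N}=\cO(\sqrt N)$.

For the lower bound, let $I:=[1-\delta/2,1-\delta/4]$.
On $I^2$ we have $\delta/2\le d\le\delta$, so $\rho\ge\varepsilon$ there for some constant $\varepsilon>0$.
The interval $I$ contains $\lfloor\delta\sqrt N/4\rfloor$ disjoint open intervals of length $1/\sqrt N$, and the corresponding squares have mass at least $\varepsilon/N$.
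Lemma~\ref{lem_lower} gives $\expec{L_N}=\Omega(\sqrt N)$.

\section{Densities diverging on the diagonal}\label{sec_diagonal}

Here $\rho$ is as in Theorem~\ref{th_diagonal}, so $\varphi=|x-y|^\alpha$ with $-1<\alpha<0$. Set
\[
    r:=N^{-1/(\alpha+2)},
    \qquad\text{so that}\qquad
    Nr^{\alpha+2}=1.
\]

\subsection{Lower bound of Theorem \ref{th_diagonal}}

Take $N$ so large that $r<\delta$, and choose $\lfloor1/r\rfloor$ disjoint open intervals $I_j$ of length $r$ in $[0,1]$.
Almost everywhere on $I_j^2$ we have $\rho\ge mr^\alpha$, hence $\mu(I_j^2)\ge mr^{\alpha+2}=m/N$.
Lemma~\ref{lem_lower} gives
\[
    \expec{L_N}=\Omega(1/r)=\Omega\big(N^{1/(\alpha+2)}\big).
\]

\subsection{Upper bound of Theorem \ref{th_diagonal}}

Let $B:=\{|x-y|<r\}$, so that $\mu(B)\le M\int_{-r}^r|w|^\alpha\,\mathrm dw=2Mr^{\alpha+1}/(\alpha+1)$.
Outside $B$ we have $\rho\le Mr^\alpha$.
Lemma~\ref{lem_upper} with the constant function $f:=\sqrt{Mr^\alpha}$ gives
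\[
    \expec{L_N}
    \le3\sqrt{MNr^\alpha}+\frac{2MNr^{\alpha+1}}{\alpha+1}
    =\left(3\sqrt M+\frac{2M}{\alpha+1}\right)N^{1/(\alpha+2)}.
\]
All three theorems are now proved.

\section{A complement on reference permutons}\label{sec_reference}

Nothing above depends on this section.
Its purpose is to settle the question of logarithms for the auxiliary estimate \cite[Proposition 2.4]{D23} as well.

\begin{proposition}\label{prop_reference}
Let $J_1,J_2,\dots$ be disjoint open intervals in $[0,1]$ whose lengths $u_k>0$ sum to $1$, and let $\rho:=\sum_ku_k^{-1}\mathbf 1_{J_k^2}$.
Then
\[
    \frac14W_N\le\expec{L_N}\le3W_N
    \quad\text{where}\quad
    W_N:=\sum_{k\ge1}\min\big(\sqrt{Nu_k},\,Nu_k\big).
\]
\end{proposition}

\begin{proof}
Call $k$ \emph{heavy} if $Nu_k\ge1$.
For the upper bound, apply Lemma~\ref{lem_upper} with $f:=\sum_{k\text{ heavy}}u_k^{-1/2}\mathbf 1_{J_k}$ and with $B$ the union of the squares $J_k^2$ for $k$ not heavy.
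For the lower bound, cut each heavy $J_k$ into $\lfloor\sqrt{Nu_k}\rfloor\ge\frac12\sqrt{Nu_k}$ equal intervals, whose squares have mass at least $1/N$.
Apply Lemma~\ref{lem_lower} to these intervals together with the remaining $J_k$.
\end{proof}

The reference permutons of \cite{D23} have $u_k$ proportional to $k^{-\beta}\log(k+1)^\gamma$, with $\beta>1$ and $\gamma\ge0$.
For large $N$, the heavy indices are those up to some $K=\Theta\big(N^{1/\beta}\log(N)^{\gamma/\beta}\big)$.
The other indices contribute $\Theta(K)$ to $W_N$.
Summing $\sqrt{Nu_k}$ over $k\le K$, we find that $\expec{L_N}$ has order
\[
    N^{1/\beta}\log(N)^{\gamma/\beta}\ \text{ if }\beta<2,
    \qquad
    \sqrt N\log(N)^{1+\gamma/2}\ \text{ if }\beta=2,
    \qquad
    \sqrt N\ \text{ if }\beta>2.
\]
The proof of Theorem~\ref{th_radial} in \cite{D23} goes through the case $\beta=2$, $\gamma=0$, so that comparison necessarily loses a logarithm.

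\end{document}
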